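\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Gr{\mathcal{G}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Ar{\mathcal{A}}
\newcommand\bz{\bar z}
\newcommand\bd{\bar\partial}
\newcommand\re{\mathrm{Re}\,}
\newcommand\pf{\noindent$\blacksquare$ }
\newcommand\epf{$\square$\medskip}

\title{Collisions of branch points for the tau function\\ of the Dirac operator on the hyperbolic disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Palmer--Beatty--Tracy tau function of the massive Dirac operator on the Poincar\'e disk, with a uniform magnetic field and any number of Aharonov--Bohm fluxes. It is shown to be the product of an explicit Coulomb gas integral and a factor that stays continuous and positive when branch points collide. At a total collision this factor is evaluated in terms of Barnes functions. We obtain the short distance asymptotics, constant included, for all values of the fluxes, among them the logarithmic cases. From the two-point case we deduce Lisovyy's conjecture on the constant in the asymptotics of the hypergeometric kernel determinant, in its full complex range.
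\end{abstract}

\tableofcontents

\section{Introduction}

The tau functions of Sato, Miwa and Jimbo \cite{smj} are regularized determinants of a massive Dirac operator acting on multivalued functions. Palmer, Beatty and Tracy (PBT) \cite{pbt} carried their construction over to the Poincar\'e disk $D$, where two branch points lead to Painlev\'e~VI. Lisovyy \cite[Theorem~1.1]{l08} wrote this two-point function as a Fredholm determinant and found its asymptotics at large separation, which fixes its normalization. He left open what happens when the points collide. The hard part of that problem is a constant factor which the differential equation does not see.

Later he identified the two-point function with the determinant of the hypergeometric kernel of Borodin and Olshanski \cite{bo,bd}. He obtained the short distance exponents from Jimbo's formula \cite{jimbo}, and conjectured the constant \cite[Conjecture~8]{l11} on the basis of Doyon's expectation values of twist fields \cite{doyon}. In flat space without magnetic field, two-point constants were computed by Tracy and by Basor and Tracy \cite{tracy,bt}; see \cite{bmw} for a recent application. Its, Lisovyy and Prokhorov \cite{ilp} proved the formula conjectured in \cite{ilt} for the connection constant of a generic Painlev\'e~VI tau function. Their hypotheses exclude the PBT solution, which has a vanishing local exponent. Its constant may be accessible as a limit of their formula, but we have not found such a derivation. For three or more branch points we know of no evaluation of the constants.

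Here we treat any number of points. Let $D$ have curvature $-1$. Let $b$ be the uniform magnetic field, $m$ and $E$ the mass and energy, and $\mu=\sqrt{m^2-E^2+b^2}$. The branch points $a=(a_1,\dots,a_N)$ carry fluxes $\alpha_j\in(0,1)$; in the notation of \cite{l08}, $\alpha_j=1+\nu_j$. As in Theorem~1.1 of that paper, the upper component of the spinor is regular at each $a_j$. We normalize $\tau(a)$ so that it tends to $1$ when all mutual distances tend to infinity. Put
\[
\sigma=\alpha_1+\dots+\alpha_N,\qquad p=1+\mu-b,\qquad q=\mu+b,
\]
and assume $\mu,p,q>0$. This contains the range $\mu>|b|$ considered in \cite{l08}. Write $\{\sigma\}$ for the fractional part of $\sigma$, $G$ for the Barnes function, and
\begin{equation}\label{V}
V(\alpha)=\left(\frac{\Gamma(q)}{\Gamma(p)}\right)^{\alpha}
\frac{G(p+\alpha)\,G(q+1-\alpha)}{G(p)\,G(q+1)\,G(1+\alpha)\,G(1-\alpha)},\qquad 0\le\alpha<1 .
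\end{equation}

\begin{thm}\label{main}
For every $N\ge2$,
\begin{equation}\label{mainf}
\tau(a)=Z(a)\,\frac{\Gamma(N-\sigma)}{\prod_jV(\alpha_j)}\;\bigl|\det\mathbf M(a)\bigr|
\prod_{i<j}|a_i-a_j|^{2\alpha_i\alpha_j}\,|1-\bar a_ia_j|^{\alpha_i+\alpha_j-2\alpha_i\alpha_j},
\end{equation}
where
\[
\mathbf M_{ln}(a)=\frac1\pi\int_D z^l\bz^n\prod_{j=1}^N|z-a_j|^{-2\alpha_j}(1-a_j\bz)^{\alpha_j-1}\,d^2z,\qquad 0\le l,n\le N-2 .
\]
The function $Z$ is continuous and strictly positive on the whole of $D^N$, diagonals included. Its value does not change when coinciding points are replaced by one point carrying the sum of their fluxes modulo $1$, and
\[
Z(a_1,\dots,a_1)=V(\{\sigma\})/\Gamma(1-\{\sigma\}).
\]
For $\mu=b=\frac12$ one has $Z\equiv1$.
\end{thm}

Thus all singularities of $\tau$, however the points approach each other, are those of an explicit integral. In particular we have the following fusion rules. We set $\tau=1$ when fewer than two points carry a nonzero flux.

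\begin{thm}\label{fusion}
{\rm(i)} Divide the branch points into groups $a_I$, and let the points of each group tend to a common limit $a^0_I\in D$, these limits being distinct. Then $\tau(a)/\prod_I\tau(a_I)\to\tau(a^0)$, where $a_I^0$ carries the flux $\{\sum_{j\in I}\alpha_j\}$.

{\rm(ii)} For distinct $x_1,\dots,x_N\in\Cb$ and $\varepsilon\to+0$,
\begin{equation}\label{ray}
\tau(\varepsilon x)\sim\frac{V(\{\sigma\})}{\prod_jV(\alpha_j)}\;\varepsilon^{\Delta}\,J(x)\prod_{i<j}|x_i-x_j|^{2\alpha_i\alpha_j}\times
\begin{cases}1,&\sigma\notin\Zb,\\ 2\ln(1/\varepsilon),&\sigma\in\Zb,\end{cases}
\end{equation}
where $\Delta=\sum_j\alpha_j(1-\alpha_j)-\{\sigma\}(1-\{\sigma\})$ and
\[
J(x)=\det\Bigl[\frac1\pi\int_{\Cb}z^l\bz^n\prod_j|z-x_j|^{-2\alpha_j}d^2z\Bigr]_{0\le l,n<\sigma-1}\qquad(J=1\text{ if }\sigma\le1).
\]
\end{thm}

\noindent\textbf{Example}. For $N=2$, $\tau$ is the Fredholm determinant of \cite{l08}, a function of $s=\tanh^2\frac12d(a_1,a_2)$. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, formula (\ref{ray}) gives, as $s\to0$,
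\begin{equation}\label{two}
V(\alpha_1)V(\alpha_2)\,\tau(s)\sim
\begin{cases}
V(\sigma)\,s^{\alpha_1\alpha_2},&\sigma<1,\\
s^{\alpha_1\alpha_2}\ln(1/s),&\sigma=1,\\
V(\sigma-1)\,\gamma(1-\alpha_1)\gamma(1-\alpha_2)\gamma(\sigma-1)\,s^{(1-\alpha_1)(1-\alpha_2)},&\sigma>1.
\end{cases}
\end{equation}

Analytic continuation of the first line proves Conjecture~8 of \cite{l11}. Let $\Dd(t)$ be the Fredholm determinant on $(0,t)$ of the hypergeometric kernel with parameters $z,z',w,w'$, recalled in Section~\ref{shyp}. We write $G[x_1,\dots,x_n]=\prod G(x_i)$.

\begin{thm}\label{hyp}
Let $z,z',w,w'\in\Cb$ and $\sigma=z+z'$. Assume that $|\re\sigma|<1$, $\re(\sigma+w+w')>0$, and that none of $z+w$, $z+w'$, $z'+w$, $z'+w'$ is a negative integer. Then, locally uniformly in the parameters,
\begin{equation}\label{conj}
\lim_{t\to1}\frac{\Dd(t)}{(1-t)^{zz'}}=
\frac{G[1-z,1+z,1-z',1+z',1+w,1+w',1+\sigma+w,1+\sigma+w']}{G[1-\sigma,1+\sigma,1+z+w,1+z+w',1+z'+w,1+z'+w']}.
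\end{equation}
\end{thm}

The main step is to write $\ln\tau$ as an integral over Brownian loops. Its divergence at a collision comes from small loops, which feel neither the mass nor the uniform field. The ratio of $\tau$ to its massless value is therefore continuous, and the massless case can be solved by contour integrals.

Several ingredients have a history. The relation between fermionic and bosonic tau functions goes back to \cite{smj}. Loop measures and their connection with determinants are developed in \cite{lw,lejan}, and are applied to winding and twist fields in \cite{cgk,al}. Periods of twisted differentials were used for bosonic twist fields in \cite{dfms}; two-point functions on the disk appear in \cite{eirt}. Proving a variational formula by differentiating in the spectral parameter is a familiar device for conical surfaces, see \cite{hk}.

Section~2 reduces the Dirac equation to a scalar one and estimates heat traces. Section~3 derives the loop representation and the continuity of $Z$. The one-vortex constant is computed in Section~4. Section~5 solves the massless case and completes the proofs of Theorems~\ref{main} and~\ref{fusion}, and Section~6 proves Theorem~\ref{hyp}. A large time estimate is deferred to the Appendix.

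\section{Scalar problem and heat traces}
\subsection{Preliminaries}

Write $z=re^{i\varphi}$, $y=1-|z|^2$ and $dv=4y^{-2}d^2z$. After a singular gauge transformation the Dirac hamiltonian is $\bigl(\begin{smallmatrix}m&K\\K^*&-m\end{smallmatrix}\bigr)$, with
\[
K=y\partial+(b+\tfrac12)\bz,\qquad K^*=-y\bd+(b-\tfrac12)z .
\]
It acts on spinors which acquire the factor $e^{2\pi i\alpha_j}$ around $a_j$. The upper component $f$ of a solution with energy $E$ determines the lower one, and satisfies
\begin{equation}\label{eq}
(L+\lambda)f=0,\qquad L=KK^*-k=-y^2\partial\bd+ky(z\partial-\bz\bd)+k^2|z|^2,
\end{equation}
where $k=b-\frac12$ and $\lambda=\mu^2-k^2-\frac14$. The operator $L$ is the magnetic Laplacian $-(\nabla+ikA)^2$, with $A=2r^2d\varphi/y$ and $dA=dv$. Isometries of $D$ preserve it up to a unimodular gauge factor. Two of the infinitesimal symmetries are
\[
M_+=\bd-z^2\partial+kz,\qquad M_-=\partial-\bz^2\bd-k\bz .
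\]
Regularity of the upper component selects the Friedrichs extension $L_a$ of $L$. We write $L_\emptyset$ when there are no fluxes.

\begin{lem}\label{lower}
$L_a\ge\lambda_0:=\max_{|\theta|\le1}\bigl[\theta k+\frac14(1-\theta^2)\bigr]$.
\end{lem}
\pf In the half-plane model the quadratic form is $\int(|X|^2+|Y|^2)\,dx_1dx_2$, with $X=(\partial_1+ik/x_2)f$ and $Y=\partial_2f$. For $f$ compactly supported away from the branch points, integration by parts gives $2\,\mathrm{Im}\int X\bar Y=k\|f\|^2$. Now use $|X|^2+|Y|^2-2\theta\,\mathrm{Im}(X\bar Y)\ge(1-\theta^2)|Y|^2$ and Hardy's inequality $\int|Y|^2\ge\frac14\|f\|^2$. \epf

One has $\lambda_0=k^2+\frac14$ for $|k|\le\frac12$ and $\lambda_0=|k|$ otherwise. Our assumption $\mu,p,q>0$ says exactly that $\lambda>-\lambda_0$. So $\Gr_a=(L_a+\lambda)^{-1}$ is bounded.

\subsection{The tau function}

For local expansions at $a_j$ we move this point to the origin by the isometry $\zeta=(z-a_j)/(1-\bar a_jz)$ and its gauge factor, and write $\alpha=\alpha_j$. The separated solutions of (\ref{eq}) are $\zeta^{\alpha+n}(1+O(|\zeta|^2))$ and $\bar\zeta^{1-\alpha+n}(1+O(|\zeta|^2))$, $n\in\Zb$. A solution is bounded near $a_j$ if and only if it involves only $n\ge0$, and then it belongs locally to the form domain. We call such solutions regular at $a_j$.

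By Lemma~\ref{lower}, a square integrable solution that is regular at all branch points vanishes. Hence there are unique square integrable solutions $u_j$, $v_j$, regular at the other branch points, with
\begin{equation}\label{uv}
u_j=\zeta^{\alpha-1}+\kappa_j\zeta^{\alpha}+c_j\bar\zeta^{1-\alpha}+O(|\zeta|),\qquad v_j=\bar\zeta^{-\alpha}+O(1).
\end{equation}
To construct them, cut off the singular separated solution and correct it by means of $\Gr_a$.

Up to normalization, these are the upper components of the response functions $W_j$, $W_j^*$ of \cite[\S3.4.2]{l08}. There the terms $\zeta^\beta$ and $\bar\zeta^\beta$ are normalized by $1/\Gamma(1+\beta)$. So the coefficient denoted $a^j_{1/2,j}$ equals $\alpha_j\kappa_j$, and $d^j_{1/2,j}$ is $1-\alpha_j$ times the coefficient of $\bar\zeta^{1-\alpha}$ in $v_j$. By Green's formula for the pair $u_j,v_j$, these two numbers are complex conjugate. The formula for the logarithmic derivative of the tau function (\cite[Theorem~6.3]{pbt}, \cite[\S3.4.3]{l08}) therefore reads
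\begin{equation}\label{form}
d\ln\tau=\omega:=2\,\re\sum_j\frac{\alpha_j\kappa_j\,da_j}{1-|a_j|^2}.
\end{equation}
Together with the normalization at infinity, this characterizes $\tau$, and we take it as the definition. Proposition~\ref{loop} shows in particular that such a function exists.

We need one more case of Green's formula. Let $F\in L^2$ be bounded near $a_j$ up to a multiple of $\zeta^{\alpha-1}$. The Wronskian of $r^{\alpha}$ and $r^{-\alpha}$ on a small circle contributes $4\pi\alpha$, so
\begin{equation}\label{green}
\bigl(\text{coefficient of }\zeta^\alpha\text{ in }\Gr_aF\bigr)=\frac1{4\pi\alpha}\int_DF\,\bar v_j\,dv .
\end{equation}
In the same way, the coefficient of $\zeta^\alpha$ in the kernel $\Gr_a(\cdot,x)$ is $\overline{v_j(x)}/4\pi\alpha$.

\subsection{Heat traces}

Let $h_t(x,x')$ be the heat kernel of the Laplace--Beltrami operator, and let $\Eb$ denote expectation for the Brownian bridge from $x$ to $x$ in time $t$. Denote by $\rho$ its maximal distance from $x$, by $\Ar$ the Stratonovich integral of $A$ along it, and by $n_j$ its winding number around $a_j$. Put $\chi_a=\exp(2\pi i\sum_j\alpha_jn_j)$. Since points are polar, the Feynman--Kac--It\^o formula on the punctured disk \cite{gun} gives
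\[
e^{-tL_a}(x,x)=h_t(x,x)\,\Eb\bigl[e^{ik\Ar}\chi_a\bigr],\qquad |e^{-tL_a}(x,x')|\le h_t(x,x').
\]
This makes sense for every $a\in D^N$, the fluxes at coinciding points being added. Define the real numbers
\[
\Theta^k_t(a)=\int_D\bigl[e^{-tL_a}(x,x)-e^{-tL_\emptyset}(x,x)\bigr]dv(x),
\]
and let $|\Theta|^k_t(a)$ be the integral of the modulus of the same integrand.

\begin{lem}\label{small}
Fix $T>0$. For $0<t\le T$, with constants independent of $a\in D^N$:
\begin{itemize}
\item[\rm(a)] $|\Theta|^k_t(a)\le C$, and $\Theta^k_t$ is continuous on $D^N$;
\item[\rm(b)] $|\Theta^k_t(a)-\Theta^0_t(a)|\le Ct^{1/2}$;
\item[\rm(c)] if the points are divided into groups $a_I$ at mutual distances at least $\delta$, then $|\Theta^k_t(a)-\sum_I\Theta^k_t(a_I)|\le Ce^{-c\delta^2/t}$.
\end{itemize}
\end{lem}
\pf If $n_j\ne0$, then $d(x,a_j)\le\rho$. The law of $(\rho,\Ar)$ does not depend on $x$. Hence, for $F=F(\rho,\Ar)\ge0$,
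\begin{equation}\label{basic}
\int_Dh_t(x,x)\,\Eb[F;\,n_j\ne0]\,dv(x)\le h_t(0,0)\,\Eb[F\,v_\rho],
\end{equation}
where $v_\rho\le\pi\rho^2e^\rho$ is the area of a ball of radius $\rho$.

By \cite{dm}, $h_t(x,x')\le Ct^{-1}e^{-d(x,x')^2/4t}$ for all $t>0$, and $h_t(0,0)\ge c/t$ for $t\le T$. Time reversal, and the strong Markov property on the first half of the bridge, show that $\rho>r$ has probability at most $Ce^{-r^2/4t}$. Thus $\Eb v_\rho^2\le Ct^2$. Also
\[
\Eb|e^{ik\Ar}-1|^2=2-2e^{-tL_\emptyset}(0,0)/h_t(0,0)\le Ct,
\]
because both heat kernels equal $(4\pi t)^{-1}(1+O(t))$ on the diagonal.

The bounds in (a) and (b) follow from (\ref{basic}) and the Cauchy--Schwarz inequality. For (c), note that $\chi_a-1=\sum_I(\chi_{a_I}-1)$ unless the loop winds around points of two different groups, which forces $\rho\ge\delta/2$.

Finally, the bridge almost surely avoids any given point, so its winding numbers are locally constant in $a$. For $a_j$ in a compact set $\mathcal K$, $|\chi_a-1|$ is at most twice the indicator of $\rho\ge d(x,\mathcal K)$, which is integrable as in (\ref{basic}). Dominated convergence gives continuity. \epf

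\begin{lem}\label{large}
For $t\ge1$, one has $|\Theta|^k_t(a)\le Ct^2e^{-\lambda_0t}$ uniformly in $a\in D^N$.
\end{lem}
The proof is given in the Appendix.

\section{Loop representation of the tau function}
\subsection{Variation of a branch point}

The next lemma is the scalar form of a factorization formula of \cite{pbt}.

\begin{lem}\label{had}
$(1-|a_j|^2)\,\partial_{a_j}\Gr_a(z,x)=-u_j(z)\overline{v_j(x)}/4\pi$.
\end{lem}
\pf By covariance it is enough to differentiate at $a_j=0$. Pull $L_a$ back by a diffeomorphism which depends smoothly on $a_j$, is the isometry $\zeta\mapsto z$ on a small disk, and is the identity outside a slightly larger one. After a gauge transformation we get a smooth family of quadratic forms with a fixed domain, whose coefficients vary only in an annulus. Hence $\Gr_a(\cdot,x)$ is smooth in $a_j$, and so is its regular expansion in $\zeta$.

The derivative $\partial_{a_j}\Gr_a(\cdot,x)$ solves (\ref{eq}), is square integrable, and is regular at the other branch points. Near $0$ it is the sum of a regular solution and of $-M_-\Gr_a(\cdot,x)$. By the remark after (\ref{green}) it equals $-z^{\alpha-1}\overline{v_j(x)}/4\pi+O(1)$. The uniqueness of $u_j$ gives the claim. \epf

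\begin{prop}\label{loop}
For distinct $a_1,\dots,a_N$,
\begin{equation}\label{loopf}
\ln\tau(a)=-\int_0^\infty e^{-\lambda t}\Bigl[\Theta^k_t(a)-\sum_j\Theta^k_t(a_j)\Bigr]\frac{dt}t .
\end{equation}
\end{prop}
\pf Call the right side $T(a)$. By Lemmas~\ref{small}(c) and~\ref{large} the integral converges. By dominated convergence it tends to $0$ when all mutual distances tend to infinity, and also when $\lambda\to\infty$. We must show that $dT=\omega$.

Let $g_a(x)$ be the value of $\Gr_a-\Gr_\emptyset$ on the diagonal, that is, the Laplace transform of the integrand of $\Theta^k_t(a)$. The one-point terms in (\ref{loopf}) do not depend on $a_j$, so $\partial_\lambda T=\int g_a\,dv+\mathrm{const}$.

Indicate the dependence of $u_j$ and $v_j$ on $\lambda$ by a superscript. By uniqueness,
\begin{equation}\label{res}
u_j^\lambda=u_j^{\lambda_1}-(\lambda-\lambda_1)(L_a+\lambda)^{-1}u_j^{\lambda_1},
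\end{equation}
and likewise for $v_j$. Then (\ref{green}) gives $\alpha_j\partial_\lambda\kappa_j=-\frac1{4\pi}\int u_j\bar v_j\,dv$. Join two configurations $a$, $a'$ by a smooth path of configurations. Integrate Lemma~\ref{had} along it, with $z=x$ not on the trajectories, and then integrate over $x$. Fubini's theorem applies because $\|u_j\|$ and $\|v_j\|$ are locally bounded in $a$. We find that
\[
T(a')-T(a)-\int_a^{a'}\omega
\]
does not depend on $\lambda$. It remains to see that $\kappa_j\to0$ as $\lambda\to\infty$, locally uniformly in $a$.

Let $\mathring u$ be the function $u_j$ for the single flux at $a_j$. By rotational symmetry it has no $\zeta^\alpha$ term. If $\eta$ is a cutoff near $a_j$, then $u_j=\eta\mathring u-\Gr_a[L,\eta]\mathring u$, so that
\[
4\pi\alpha_j|\kappa_j|\le\|[L,\eta]\mathring u\|\,\|v_j\|\le C\|\mathring u\|\,\|v_j\|\qquad(\lambda\ge0).
\]
The last step is Caccioppoli's inequality, whose constant is independent of $\lambda\ge0$. By (\ref{res}) and the spectral theorem, $\|v_j^\lambda\|\le\|v_j^{\lambda_1}\|$ for $\lambda\ge\lambda_1$, and $\|\mathring u^\lambda\|\to0$. \epf

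\subsection{Comparison with the massless case}

The values $\mu=b=\frac12$ correspond to $k=\lambda=0$. Denote the tau function at this point by $\tau_0$, and define
\begin{equation}\label{Z}
\ln Z(a)=-\int_0^\infty\bigl[e^{-\lambda t}\Theta^k_t(a)-\Theta^0_t(a)\bigr]\frac{dt}t .
\end{equation}
By Lemmas~\ref{small}(a),(b) and~\ref{large}, the bracket is $O(t^{1/2})$ for $t\le1$ and exponentially small for large $t$, uniformly on $D^N$. Hence $Z$ is continuous and positive on $D^N$. It depends on the points and fluxes only through $\chi_a$, which gives the rule for coinciding points in Theorem~\ref{main}. For a single flux $\alpha$ it is a constant $Z_1(\alpha)$, with $Z_1(0)=1$. Proposition~\ref{loop} yields
\begin{equation}\label{fact}
\tau(a)=\tau_0(a)\,\frac{Z(a)}{\prod_jZ_1(\alpha_j)},\qquad Z(a_1,\dots,a_1)=Z_1(\{\sigma\}).
\end{equation}

Theorem~\ref{fusion}(i) follows in the same way. Indeed,
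\[
\ln\frac{\tau(a)}{\prod_I\tau(a_I)}=-\int_0^\infty e^{-\lambda t}\Bigl[\Theta^k_t(a)-\sum_I\Theta^k_t(a_I)\Bigr]\frac{dt}t,
\]
and Lemmas~\ref{small}(a),(c) and~\ref{large} allow us to pass to the limit under the integral.

\section{The one-vortex constant}

\begin{prop}\label{one}
$Z_1(\alpha)=V(\alpha)/\Gamma(1-\alpha)$ for $0<\alpha<1$.
\end{prop}
\pf Put the flux at the origin and write $g=g_a$, so that $\partial_\lambda\ln Z_1=\int g\,dv$. (Another approach to this trace can be found in \cite{l07}.) Both sides of the proposition are analytic in $\mu$, so we may assume $p>1$.

The solutions (\ref{uv}) are $u=f(r)e^{i(\alpha-1)\varphi}$ and $v=\tilde f(r)e^{i\alpha\varphi}$, with real $f,\tilde f$. The radial equation for $f$ is
\begin{equation}\label{rad}
-\frac{(rf')'}r+\frac{(1-\alpha)^2}{r^2}f+\frac{4U}{y^2}f=0,\qquad U=\mu^2-\tfrac14+k(\alpha-1-k)y .
\end{equation}
Its decaying solution is proportional to $r^{\alpha-1}y^{\mu+1/2}\,{}_2F_1(q,p+\alpha-1;p+q;y)$. Gauss' connection formula gives $f=r^{\alpha-1}+c\,r^{1-\alpha}+O(r^{1+\alpha})$ with
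\[
c=\frac{\Gamma(\alpha-1)\,\Gamma(p)\,\Gamma(q+1-\alpha)}{\Gamma(1-\alpha)\,\Gamma(p+\alpha-1)\,\Gamma(q)}\ne0 .
\]
Comparing singular terms, we see that $M_+u=(1-\alpha)c\,v$, that is,
\[
2(1-\alpha)c\,\tilde f=yf'+(1-\alpha)(1+r^2)f/r+2krf .
\]

The function $g$ depends only on the distance to the flux. Moving the flux along the real axis and using Lemma~\ref{had}, we get $yg'(r)=f\tilde f/2\pi$. Since $g$ is integrable, it follows that $g=O(y^{2\mu+1})$ at the boundary, while $g=O(\ln r)$ at the origin. The disk $|z|<r$ has area $4\pi r^2/y$. Two integrations by parts therefore give
\[
\int_Dg\,dv=-2\int_0^1f\tilde f\,\frac{r^2dr}{y^2}
=-\frac1{(1-\alpha)c}\int_0^1f^2\bigl[(1-2\alpha+2k)-(1-\alpha+2k)y\bigr]\frac{r\,dr}{y^2}.
\]
The bracket equals $\frac{1-2\alpha+2k}{2\mu}\partial_\mu U+\partial_kU$. Varying $\mu$ or $k$ in (\ref{rad}) and evaluating the Wronskian at $r=0$, we have
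\[
\int_0^1f^2\,\delta U\,\frac{r\,dr}{y^2}=-\frac{1-\alpha}2\,\delta c .
\]
Now $\partial_\mu=\partial_p+\partial_q$ and $\partial_k=\partial_q-\partial_p$. With $\psi=\Gamma'/\Gamma$ we obtain, at fixed $k$,
\begin{align}
\partial_\mu\ln Z_1&=2\mu\int_Dg\,dv=(1-\alpha-p)\,\partial_p\ln|c|+(q-\alpha)\,\partial_q\ln|c|\nonumber\\
&=(p+\alpha-1)\bigl[\psi(p+\alpha)-\psi(p)\bigr]+(q-\alpha)\bigl[\psi(q+1-\alpha)-\psi(q)\bigr]-1.\label{dmu}
\end{align}

Let $\Lambda_x(\alpha)=\ln G(x+\alpha)-(1-\alpha)\ln G(x)-\alpha\ln G(x+1)$. Then
\begin{equation}\label{Lam}
\ln\frac{V(\alpha)}{\Gamma(1-\alpha)}=\Lambda_p(\alpha)+\Lambda_q(1-\alpha)-\Lambda_1(\alpha)-\Lambda_1(1-\alpha).
\end{equation}
From $(\ln G)'(x)=(x-1)\psi(x)-x+\mathrm{const}$ we get
\[
\partial_x\Lambda_x(\alpha)=(x+\alpha-1)[\psi(x+\alpha)-\psi(x)]-\alpha,\qquad
\Lambda_x(\alpha)=-\tfrac12\alpha(1-\alpha)\ln x+o(1)\quad(x\to\infty).
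\]
By (\ref{dmu}), the difference between $\ln Z_1$ and (\ref{Lam}) depends only on $k$ and $\alpha$. It is zero for $k=0$, because both terms vanish at $\mu=\frac12$. Finally, compare the fields $k$ and $0$ at the same $\lambda$, and let $\lambda\to\infty$. The change in $\ln Z_1$ is $-\int_0^\infty e^{-\lambda t}(\Theta^k_t-\Theta^0_t)\,dt/t$, which tends to $0$ by Lemmas~\ref{small}(b) and~\ref{large}. The change in (\ref{Lam}) tends to $0$ by the asymptotics of $\Lambda_x$. So the difference vanishes for all $k$. \epf

\section{The massless tau function}
\subsection{Period determinant}

For $k=\lambda=0$ the solutions of (\ref{eq}) are multivalued harmonic functions. Those which vanish on the unit circle are $O(y)$, hence square integrable near it.

Let $\iota(z)=1/\bz$. Join the points $a_j$ to the circle by disjoint arcs $\ell_j$, and put $\gamma_j=\ell_j\cup\iota(\ell_j)$. By continuity we may assume that the arcs avoid $0$. The function
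\[
\Phi(z)=\prod_j(z-a_j)^{\alpha_j-1}(1-\bar a_jz)^{-\alpha_j}
\]
is single-valued off the cuts $\gamma_j$ and is $O(z^{-N})$ at infinity. Define
\[
\Pi=\det\Bigl[\frac1{2\pi i}\oint_{\gamma_j}\xi_l\Bigr]_{2\le j\le N,\ 0\le l\le N-2},\qquad\xi_l=z^l\Phi\,dz,
\]
where the contours encircle the cuts. The $N$ periods of each $\xi_l$ add up to zero, so renumbering the points changes at most the sign of $\Pi$.

\begin{prop}\label{per}
$\tau_0=|\Pi|\prod_{i<j}|a_i-a_j|^{1-e_{ij}}|1-\bar a_ia_j|^{e_{ij}}$, where $e_{ij}=\alpha_i+\alpha_j-2\alpha_i\alpha_j$.
\end{prop}
\pf Let $\xi$ be a rational multiple of $\Phi\,dz$, holomorphic off the cuts, all of whose periods vanish. Its primitive $F$ is single-valued off the cuts. Across $\gamma_j$ it is multiplied by $e^{2\pi i\alpha_j}$ up to an additive constant, which is the same along the whole cut. Hence $F-F\circ\iota$ is a harmonic function on $D$ with the required monodromy, and it vanishes on the circle.

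If $\xi$ is a combination of the $\xi_l$, this function is regular at every branch point. It must then vanish, and so $\xi=0$. This proves that $\Pi\ne0$.

Consequently there is a polynomial $Q$ of degree at most $N-2$ such that $\xi=\bigl(\frac1{z-a_1}+Q(z)\bigr)\Phi\,dz$ has zero periods. For this $\xi$, the function $F-F\circ\iota$ is a multiple of $u_1$. Near $a_1$ we have $\xi=\mathrm{const}\cdot(z-a_1)^{\alpha_1-2}\bigl(1+\beta(z-a_1)+\dots\bigr)dz$, where
\[
\beta=Q(a_1)+\frac{\alpha_1\bar a_1}{1-|a_1|^2}+\Sigma,\qquad
\Sigma=\sum_{j\ge2}\Bigl(\frac{\alpha_j-1}{a_1-a_j}+\frac{\alpha_j\bar a_j}{1-a_1\bar a_j}\Bigr).
\]
Integrating and substituting $z-a_1=(1-|a_1|^2)\zeta/(1+\bar a_1\zeta)$, we find
\[
\alpha_1\kappa_1=(\alpha_1-1)\bigl[(1-|a_1|^2)\beta-\alpha_1\bar a_1\bigr].
\]
By (\ref{form}), $\partial_{a_1}\ln\tau_0=(\alpha_1-1)(Q(a_1)+\Sigma)$.

To differentiate $\Pi$, replace the monomials $z^l$ by $(z-a_1)^l$, with $a_1$ frozen in these factors. This does not change the determinant. We have $\partial_{a_1}\Phi=(1-\alpha_1)\Phi/(z-a_1)$. For $l\ge1$ the derivative of column $l$ is thus a multiple of column $l-1$. The derivative of column $0$ consists of the periods of $(\alpha_1-1)Q\Phi\,dz$. So $\partial_{a_1}\ln\Pi=(\alpha_1-1)Q(a_1)$. It follows that $\partial_{a_j}\ln\tau_0=\partial_{a_j}\ln\tilde\tau$ for every $j$, where
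\[
\tilde\tau=\Pi\prod_{i<j}(a_i-a_j)^{(1-\alpha_i)(1-\alpha_j)}(\bar a_i-\bar a_j)^{\alpha_i\alpha_j}\prod_{i\ne j}(1-a_i\bar a_j)^{(1-\alpha_i)\alpha_j}.
\]

The replacement $(a_j,\alpha_j)\mapsto(\bar a_j,1-\alpha_j)$ for all $j$ preserves $\tau_0$, as one sees by reflecting the loops in (\ref{loopf}). It preserves $\tilde\tau$ up to a constant, by the substitution $z\mapsto1/z$ in the periods. The derivatives in $\bar a_j$ therefore agree as well, and $\tau_0/|\tilde\tau|$ is constant under deformations of the points and cuts.

Now slide each $a_j$ along $\ell_j$ to its endpoint $\omega_j$ on the circle. Then $\tau_0\to1$. On the contours, $\Phi$ tends to $\prod_j(z-\omega_j)^{-1}$ times a unimodular constant. Evaluating residues gives $|\Pi|\to\prod_{i<j}|\omega_i-\omega_j|^{-1}$, and so $|\tilde\tau|\to1$. Hence $\tau_0=|\tilde\tau|$. \epf

\noindent\textbf{Example}. For $N=2$, Euler's integral gives
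\[
\tau_0=s^{\alpha_1\alpha_2}\,{}_2F_1(\alpha_1,\alpha_2;1;1-s)=1-\tfrac14\alpha_1\alpha_2(1-\alpha_1)(1-\alpha_2)(1-s)^2+\dots,
\]
in agreement with the long distance coefficient in \cite[Theorem~1.1]{l08}.

\subsection{Coulomb gas integral}

\begin{prop}\label{gas}
$\displaystyle|\det\mathbf M|=|\Pi|\,\frac{\prod_j\Gamma(1-\alpha_j)}{\Gamma(N-\sigma)}\prod_{i<j}|a_i-a_j|^{1-\alpha_i-\alpha_j}$.
\end{prop}
\pf For $0\le n\le N-2$, let $Y_n$ be a primitive of $z^n\prod_j(z-a_j)^{-\alpha_j}dz$ on the disk cut along the $\ell_j$. The closed form $\hat\xi_l=\xi_l-\iota^*\xi_l$ restricts to zero on the circle. Across $\ell_j$, the quantities $\hat\xi_l$ and $Y_n-Y_n(a_j)$ are multiplied by reciprocal factors. The jump of $Y_n\hat\xi_l$ is therefore $Y_n(a_j)$ times the jump of $\hat\xi_l$. Small circles around the $a_j$ contribute nothing to Stokes' formula, and we get
\[
\int_DdY_n\wedge\hat\xi_l=\pm\sum_{j=1}^NY_n(a_j)\oint_{\gamma_j}\xi_l=\pm\sum_{j=2}^N\bigl(Y_n(a_j)-Y_n(a_1)\bigr)\oint_{\gamma_j}\xi_l .
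\]
On the left only $\iota^*\xi_l$ contributes. Up to a fixed phase it equals
\[
\bz^{N-2-l}\prod_j(\bz-\bar a_j)^{-\alpha_j}(1-a_j\bz)^{\alpha_j-1}d\bz .
\]
So the left side is $2\pi\mathbf M_{n,N-2-l}$ up to a fixed phase, and $|\det\mathbf M|=|\Pi|\cdot|\det[Y_n(a_j)-Y_n(a_1)]|$.

The last determinant is classical \cite{dixon,var}. Its modulus is
\[
\frac{\prod_j\Gamma(1-\alpha_j)}{\Gamma(N-\sigma)}\prod_{i<j}|a_i-a_j|^{1-\alpha_i-\alpha_j}.
\]
For real $a_j$ this is the Dixon--Anderson integral. The general case follows by analytic continuation, moving the cuts with the points. \epf

Formula (\ref{fact}) and Propositions~\ref{one}, \ref{per} and~\ref{gas} together prove Theorem~\ref{main}.

\subsection{Short distance asymptotics}

It remains to prove Theorem~\ref{fusion}(ii). Let $a=\varepsilon x$. By Andr\'eief's identity, $\det\mathbf M$ is an integral over $D^{N-1}$ of a positive function multiplied by factors $(1-a_j\bz_i)^{\alpha_j-1}=1+O(\varepsilon)$. Hence $\det\mathbf M$ is $1+O(\varepsilon)$ times the Gram determinant of the functions
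\[
\phi_l=z^l\prod_j|z-\varepsilon x_j|^{-\alpha_j},\qquad0\le l\le N-2,
\]
in $L^2(D,d^2z/\pi)$. These fall into three groups.
\begin{itemize}
\item If $l+1>\sigma$, then $\phi_l\to z^l|z|^{-\sigma}$ in norm. The limits are orthogonal, with squared norms $(l+1-\sigma)^{-1}$. The product of these numbers is $\Gamma(1-\{\sigma\})/\Gamma(N-\sigma)$.
\item If $l+1<\sigma$, then $\varepsilon^{\sigma-l}\phi_l(\varepsilon z)\to z^l\prod_j|z-x_j|^{-\alpha_j}$ in $L^2(\Cb)$. The Gram determinant of this group is asymptotic to $J(x)\prod_l\varepsilon^{2(l+1-\sigma)}$.
\item If $l+1=\sigma$, then $\|\phi_l\|^2\sim2\ln(1/\varepsilon)$. The function $\phi_l/\|\phi_l\|$ tends weakly to zero, both at scale $1$ and after the unitary dilation to scale $\varepsilon$.
\end{itemize}
After normalization the three groups are asymptotically orthogonal, so their contributions multiply. Finally,
\[
2\sum_{i<j}\alpha_i\alpha_j+2\sum_{0\le l<\sigma-1}(l+1-\sigma)=\Delta,
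\]
and substitution in (\ref{mainf}) gives (\ref{ray}).

\section{The hypergeometric kernel}\label{shyp}

In this section $z,z',w,w'$ are parameters, $\sigma=z+z'$, $\theta=\sigma+w+w'$ and $s=1-t$. The hypergeometric kernel is
\begin{gather*}
\frac{\sin\pi z\sin\pi z'}{\pi^2}\,\frac{\Gamma(1+z+w)\Gamma(1+z+w')\Gamma(1+z'+w)\Gamma(1+z'+w')}{\Gamma(1+\theta)\Gamma(2+\theta)}\;\frac{f_0(x)f_1(x')-f_1(x)f_0(x')}{x'-x},\\
f_n(x)=x^{\theta/2+n}(1-x)^{-\sigma/2-w'-n}\,{}_2F_1\Bigl(z+w'+n,z'+w'+n;\theta+2n;\frac x{x-1}\Bigr).
\end{gather*}
Let $\mathcal P$ be the connected open set of parameters described in Theorem~\ref{hyp}. For fixed $t<1$ the kernel is bounded on $(0,t)^2$, locally uniformly on $\mathcal P$. So $\Dd(t)$ is holomorphic on $\mathcal P$. We use three results of \cite{l11}.

\begin{enumerate}
\item (Lemma~2.) If $z=\alpha_1$, $z'=\alpha_2$, $w=\mu-b$ and $w'=\mu+b-\sigma$ with $\mu>|b|$, then $\Dd(1-s)=\tau(s)$. By (\ref{V}) and the first line of (\ref{two}), formula (\ref{conj}) therefore holds on an open set of real parameters.

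\item (Proposition~7.) For generic real parameters with $0<\sigma<1$,
\[
\Dd=\mathrm{const}\cdot s^{zz'}\bigl(1-a^-s^{1-\sigma}+o(s^{1-\sigma})\bigr).
\]
Here $a^-$ is a ratio of gamma functions of the parameters. We only need that it is meromorphic on $\Cb^4$ and not identically zero.

\item (Section~5.2, the Tracy--Widom equations.) Let $e=\frac12(w-w')\ne0$. There are a vector $X(t)\in\Cb^2$ and a traceless matrix $P(t)$ with
\begin{equation}\label{tw}
t(1-t)X'=PX,\qquad P'=e\sigma_z+S-e[\sigma_z,S],\qquad S=S(X)=X\,(X_2,\,-X_1),
\end{equation}
where $\sigma_z=\mathrm{diag}(1,-1)$, such that $H=t(t-1)\Dd'/\Dd$ satisfies
\begin{gather}
H=-\det(X,PX)=2e\bigl(P_{11}-et-P_{11}(0)\bigr),\qquad H'=2eX_1X_2,\label{H}\\
-\det P=t(1-t)H'+(2t-1)H-\det\bigl(P(0)+et\sigma_z\bigr).\label{int}
\end{gather}
The entries of $P(0)$ are nonzero rational functions of the parameters, and $\det(P(0)+e\sigma_z)=-\frac14(z-z')^2$. The vector $X(t)$ is obtained by applying the resolvent to the two functions that define the kernel. In particular it tends to $0$ with $\sin\pi z'$.
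\end{enumerate}

We have to show that the limit in (\ref{conj}) exists locally uniformly. For this we construct solutions of (\ref{tw}) starting from $t=1$, in the manner of \cite{smj,jimbo}.

\begin{lem}\label{loc}
Let $P_1$ be a traceless matrix whose eigenvalues have real parts in $(-\varrho/2,\varrho/2)$, where $\varrho<1$, and let $\xi\in\Cb^2$. For small $s$ there is a solution of (\ref{tw}), holomorphic in $(e,P_1,\xi)$, such that $\Xi=s^{P_1}X\to\xi$ and both $P-P_1$ and $s^{P_1}(P-P_1)s^{-P_1}$ are $O(s^{1-\varrho})$. The interval and the estimates are locally uniform in the data.
\end{lem}
\pf We have $\|s^{\pm P_1}\|\le Cs^{-\varrho/2}$ for $s\le1$, and $S(gX)=gS(X)g^{-1}$ for $g\in SL_2$. Given a bounded function $\Xi$, define $P$ by integrating the second equation of (\ref{tw}) from $t=1$. Then $P-P_1=O(s^{1-\varrho})$ and
\[
s^{P_1}(P-P_1)s^{-P_1}=-\int_0^s\bigl(e\tilde\sigma+\tilde S-e[\tilde\sigma,\tilde S]\bigr)ds',
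\]
where
\[
\tilde\sigma=s^{P_1}\sigma_zs^{-P_1}=O(s^{-\varrho}),\qquad
\tilde S=(s/s')^{P_1}S(\Xi(s'))\,(s/s')^{-P_1}=O\bigl((s/s')^\varrho\bigr).
\]
The integral is $O(s^{1-\varrho})$, with a Lipschitz bound in $\Xi$ of the same order. The first equation of (\ref{tw}) becomes
\[
\frac{d\Xi}{dt}=s^{-1}\,s^{P_1}\Bigl(\frac Pt-P_1\Bigr)s^{-P_1}\,\Xi,
\]
with a coefficient that is $O(s^{-\varrho})$. Its integral form is thus a contraction in the supremum norm on a short interval. \epf

\noindent\textbf{Proof of Theorem~\ref{hyp}}.

\pf Start with $0<z<1$, $z'=0$ and generic real $w,w'$ corresponding to $\mu>|b|$. Then $X\equiv0$ and $P=P(0)+et\sigma_z$. This is the solution of Lemma~\ref{loc} with $\xi=0$ and eigenvalues $\pm z/2$. At these data, the map from $(P_1,\xi)$ to the values $(P(t_0),X(t_0))$ at a fixed $t_0$ near $1$ has an invertible differential. Hence, for all nearby real parameters with $z'>0$, the solution attached to $\Dd$ is of the form given by Lemma~\ref{loc}. We now compute its data.

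By (\ref{H}), $H=H(1)+O(s^{1-\varrho})$, so $\Dd\sim\mathrm{const}\cdot s^{H(1)}$ and $H(1)=zz'$. This determines
\[
\pi_1:=(P_1)_{11}=P_{11}(0)+e+zz'/2e .
\]
By (\ref{int}), $-\det P_1=zz'+\frac14(z-z')^2=\frac14\sigma^2$. Conjugation by a constant diagonal matrix of determinant $1$ preserves (\ref{tw}) and $H$, and we use it to make $(P_1)_{12}=1$. Then $P_1$ is a rational function of the parameters, with eigenvectors $\mathbf e_\pm=(1,\pm\frac\sigma2-\pi_1)^T$.

Write $\xi=\xi_+\mathbf e_++\xi_-\mathbf e_-$. From (\ref{H}) we get
\[
zz'=-\det(\xi,P_1\xi)=-\sigma^2\xi_+\xi_-,\qquad H'=\bigl(e(\sigma-2\pi_1)\xi_+^2+o(1)\bigr)s^{-\sigma}.
\]
Integrating the second relation twice and comparing with the second quoted result gives
\[
e(\sigma-2\pi_1)\,\xi_+^2=(1-\sigma)^2a^- .
\]
The factor $\sigma-2\pi_1$ is not identically zero, since at $z'=0$ its vanishing would force $P_{12}(0)P_{21}(0)=0$, which is not the case generically. Thus $\xi_+^2$ and $\xi_+\xi_-$ are meromorphic on $\Cb^4$. Note that $P$ is an even function of $\xi$.

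Outside a proper analytic subset $\mathcal V\subset\mathcal P$, these formulas define holomorphic data for Lemma~\ref{loc}, up to the sign of $\xi$. The eigenvalue condition holds because $|\re\sigma|<1$. The resulting function $\hat H=2e(P_{11}-et-P_{11}(0))$ is holomorphic in the parameters and equals $zz'+O(s^{1-\varrho})$ locally uniformly.

The identity $t(t-1)\Dd'=\hat H\Dd$ holds for $t$ near $1$ on an open set of real parameters. By continuation along paths it holds on the connected set $\mathcal P\setminus\mathcal V$. Integrating it, we see that $s^{-zz'}\Dd$ converges locally uniformly on $\mathcal P\setminus\mathcal V$. Every point of $\mathcal V$ is the center of a small complex disk whose boundary avoids $\mathcal V$, as do the boundaries of nearby parallel disks. The maximum principle then extends the convergence to $\mathcal P$.

Both sides of (\ref{conj}) are therefore holomorphic on $\mathcal P$. They agree on an open set of real parameters, and hence everywhere. \epf

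\section{Concluding remarks}

Theorems~\ref{main} and~\ref{fusion} concern spinors whose upper component is regular at every branch point. Requiring regularity of the lower component at $a_j$ should amount to replacing $\alpha_j$ by $\alpha_j-1$. We expect (\ref{ray}) to persist for such fluxes when $|\sigma|<1$, in the form
\[
\tau(a)\sim\frac{V(\sigma)}{\prod_jV(\alpha_j)}\prod_{i<j}|a_i-a_j|^{2\alpha_i\alpha_j}.
\]
Theorem~\ref{hyp} supports this for two points. We have not proved it, since the loop formula describes only the Friedrichs extension.

We have also not estimated the modulus of continuity of $Z$, nor justified the exchange of the collision limit with the limit of flat space. The latter would give the corresponding constants for the Painlev\'e~V tau functions of \cite[Section~4]{l08}.

\addcontentsline{toc}{section}{Appendix}
\section*{Appendix}

Here we prove Lemma~\ref{large}. By Lemma~\ref{small}(a) we may assume $t\ge3$. Write $t=nu$ with an integer $n\ge3$ and $1\le u\le2$. Adding the fluxes one at a time, it suffices to compare two operators $L'$, $L''$ that differ by one flux at a point $o$.

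A geodesic through $o$ divides $D$ into two half-planes. Let $\mathcal S$ be either of them, and let $\ell$ be the perpendicular ray from $o$ into the other. We estimate the integral over $\mathcal S$. Since $o$ is the point of $\mathcal S$ nearest to any point of $\ell$, the triangle inequality gives
\begin{equation}\tag{A.1}\label{geo}
d(x,o)\le2d(x,\ell)+d(x,\mathcal S).
\end{equation}

Put $P=e^{-uL'}$ and $\tilde P=e^{-uL''}$, in the gauge where the potential of the extra flux is concentrated on $\ell$. By the Feynman--Kac--It\^o formula, $|\tilde P-P|(x,x')\le2\nu(x,x')$, where $\nu$ is $h_u(x,x')$ times the probability that the bridge meets $\ell$. The kernel $\nu$ is symmetric, and
\[
Q(x):=\int\nu(x,x')\,dv(x')\le Ce^{-c\,d(x,\ell)^2}.
\]
Fermi coordinates along $\ell$ show that the integral of $Q$ over the ball of radius $R$ about $o$ is at most $C(1+R)$. By (\ref{geo}), its integral over $\mathcal S$ is finite.

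For $1\le l\le n$, let $F_l(x)$ be the larger of the $L^2(\mathcal S)$ norms of $P^l(x,\cdot)$ and $\tilde P^l(x,\cdot)$. Lemma~\ref{lower} and the Gaussian bound give, respectively,
\[
F_l(x)^2\le Ce^{-2\lambda_0lu},\qquad F_l(x)^2\le\sup_{x'\in\mathcal S}h_{lu}(x,x')\le Ce^{-d(x,\mathcal S)^2/4t}.
\]
The second bound and (\ref{geo}) imply $QF_l^2\le Ce^{-c\,d(x,o)^2/t}$. Area grows only exponentially with the radius, so for a large constant $B$ the integral of $QF_l^2$ over $d(x,o)>Bt$ is at most $Ce^{-2\lambda_0t}$. Using the first bound on the ball of radius $Bt$, we obtain
\begin{equation}\tag{A.2}\label{QF}
\int_DQF_l^2\,dv\le Ct\,e^{-2\lambda_0lu}.
\end{equation}

Now expand
\[
\tilde P^n-P^n=\sum_{l+l'=n-1}\tilde P^l(\tilde P-P)P^{l'},
\]
and integrate the modulus of the diagonal of each term over $\mathcal S$. If $l,l'\ge1$, the Cauchy--Schwarz inequality and (\ref{QF}) bound the result by
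\[
2\iint\nu(x,x')F_l(x)F_{l'}(x')\,dv\,dv'\le2\Bigl(\int QF_l^2\,dv\Bigr)^{1/2}\Bigl(\int QF_{l'}^2\,dv\Bigr)^{1/2}\le Cte^{-\lambda_0t}.
\]
The kernels of $P^{n-1}$ and $\tilde P^{n-1}$ are at most $Ce^{-\lambda_0t}$, so each of the two remaining terms is bounded by $Ce^{-\lambda_0t}\int_{\mathcal S}Q\,dv$. There are $n\le t$ terms in all, and no constant depends on the positions of the fluxes. This proves the lemma.

\end{document}
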